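\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{exx}{}[section]
\newenvironment{lem}{\begin{exx}{\bf Lemma. }}{\end{exx}}
\newenvironment{prop}{\begin{exx}{\bf Proposition. }}{\end{exx}}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\s}{{\bf S}}
\newcommand{\so}{{\bf S}^{nd}}
\newcommand{\ff}{{\bf F}}
\newcommand{\h}{{\bf Hilb}}
\newcommand{\cl}{{\bf C}}
\newcommand{\B}{{\cal B}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\af}{\mathbb A}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\begin{document}

\begin{center}{\bf Flatness of all families of tangency conditions\\
over the variety of complete quadrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
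Vainsencher showed that the tangent flags of a smooth quadric extend to a
flat family over the complete quadrics. We prove this for every closed
subset of the flag variety invariant under the orthogonal group, and we
determine which orbit closures imbed the complete quadrics in the Hilbert
scheme. We also show that flatness can fail for other symmetric spaces.
\end{abstract}

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $\ne2$.
Write $\ff$ for the flag variety of $\PP^n$, and $\so\subset\s$ for the
spaces of smooth and of complete quadrics. Put $N=n+1$ and
$G={\bf GL}_N$, and fix $q_0\in\so$. The orbit closures $Z_z\subseteq\ff$
of the orthogonal group of $q_0$ are indexed by the involutions $z$ of
$\{1,\dots,N\}$. They describe all the ways in which a flag can touch a
quadric. Call $Z\subseteq\ff$ a {\em tangency scheme} if its ideal is
obtained from the ideals of the $Z_z$ by sums and intersections. Every
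nonempty reduced invariant closed subscheme is one.

{\bf Theorem 1. }{\it For every tangency scheme $Z$, the map
$\so\to\h(\ff)$, $gq_0\mapsto gZ$, extends to a morphism
$\varphi_Z:\s\to\h(\ff)$.}

{\bf Theorem 2. }{\it For $Z=Z_z$, the morphism $\varphi_Z$ is a closed
imbedding if and only if $z$ preserves none of the sets $\{1,\dots,s\}$,
$1\le s\le n$.}

The transposition $z=(1\;N)$ gives the locus of tangent flags. For it,
Theorem~1 is Vainsencher's answer [V] to a question of Kleiman, and
Theorem~2 adds that his morphism is a closed imbedding.

The closest general results are those of Brion [B1] on orbit closures of
spherical subgroups. He determines their limits as cycles, and obtains flat
degenerations when the cohomology class is multiplicity-free, by proving that
the total space is Cohen--Macaulay. This covers no $Z_z\ne\ff$, since the
class of each is divisible by $2$. Moreover many $Z_z$ are not normal (Pin,
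cf.\ [B1]), and a tangency scheme need not be equidimensional. The proof in
[V] uses explicit equations. For the ideals attached to the $Z_z$, Gr\"obner
bases were recently found in the vexillary case [MMY]. Imbeddings of $\s$ in
other Hilbert schemes, for instance by graphs of polarities in
$\PP^n\times\check\PP^n$, are due to Thaddeus [T] and Brion [B2].

Our proof of flatness needs neither equations nor information on
singularities. We construct one basis of the polynomial functions on symmetric
matrices which is adapted both to the ideals of all the orbit closures and to
the filtration that defines $\s$. It comes from the intersection cohomology of
{\em symplectic} orbits on auxiliary flag varieties, as studied by
Lusztig--Vogan [LV]. The operators we use are those of
Beilinson--Lusztig--MacPherson [BLM] (see also [GL]), and the key step is
modelled on Kashiwara's theorem on bases of Demazure modules [Ka]. A basis
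adapted to the filtration was constructed in another way, for general symmetric
spaces, by Bao--Song [BS]; we do not use it.

One might expect Theorem 1 to hold for the wonderful compactification of any
adjoint symmetric space. It does not, even for a single orbit closure
(cf.\ (\ref{counter})).

\section{Tangency conditions on a smooth quadric}\label{tang}

Let $V=k^N$ have basis $e_1,\dots,e_N$ and standard flag $V^0_\bullet$. Let
$B$, $B^-$, $U$ be the upper triangular, lower triangular and upper unipotent
subgroups of $G$. Let $P_i\supset B$ and $P_i^-\supset B^-$ be the minimal
parabolic subgroups of the simple root
$\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. Put
$\omega_i=\varepsilon_1+\dots+\varepsilon_i$. For weights, $\nu\le\mu$ means
$\mu-\nu\in\sum\mathbb N\alpha_i$.

We use two standard facts (cf.\ [RS], \S\S4,\,10). First, the orbit of an
involution $z$, relative to a nondegenerate form $q$, consists of the flags
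that have an adapted basis $v_1,\dots,v_N$ with
$$
q(v_i,v_j)\ne0\iff j=z(i).
$$
Let $\hat Y_z$ be the closure, in the space of symmetric matrices, of the set
of nondegenerate forms for which $V^0_\bullet$ lies in that orbit. Let $I_z$ be
its ideal in
$$
A=k[a_{ij}\mid 1\le i\le j\le N],\qquad a_{ij}(q)=a_{ji}(q)=q(e_i,e_j).
$$
For the order reversing involution $w_0$ we have
$I_{w_0}=\langle a_{ij}\mid i+j\le N\rangle$. Second, each $\hat Y_z$ is of the
form
\begin{equation}\label{weak}
\hat Y_z=P_{i_l}\cdots P_{i_1}\hat Y_{w_0}.
\end{equation}

The orbit maps $G\to\so$ and $G\to\ff$ are smooth. So a $G$-invariant closed
subscheme of $\so\times\ff$ is determined by its fibre $Z$ over $q_0$, and also
by its fibre over $V^0_\bullet$. These correspondences respect reducedness, and
sums and intersections of ideals. If $Z$ is a tangency scheme, the second fibre
is therefore defined by an ideal $I\subseteq A$ obtained from the $I_z$ by sums
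and intersections.

The variable $a_{ij}$ has weight $\varepsilon_i+\varepsilon_j$. For
$\lambda\in\ZZ^N$, let $A_{\le\lambda}$ be the largest $G$-submodule of $A$ all
of whose weights are $\le2\lambda$. The next two sections prove the following.

\begin{prop}\label{basis}
There is a basis $\B^*$ of $A$, made of weight vectors, such that each $I_z$
and each $A_{\le\lambda}$ is spanned by a subset of $\B^*$.
\end{prop}

\section{Almost orthonormal bases}

Write $[r]=(v^r-v^{-r})/(v-v^{-1})$. Let $M=\bigoplus_{h\in\ZZ}M_h$ be a free
$\ZZ[v,v^{-1}]$-module with a finite homogeneous basis $\B$, and with operators
$E^{(r)},F^{(r)}$ ($r\ge0$) of degrees $2r,-2r$. Put $E=E^{(1)}$, $F=F^{(1)}$.
Assume:
\begin{itemize}
\item[(a)] $E^r=[r]!\,E^{(r)}$, $F^r=[r]!\,F^{(r)}$, and $EF-FE=[h]$ on $M_h$.
\item[(b)] The matrices of $E^{(r)},F^{(r)}$ are invariant under
$v\mapsto v^{-1}$.
\item[(c)] There is a symmetric bilinear form on $M$, with values in
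$\QQ((v^{-1}))$, for which the $M_h$ are orthogonal,
$(b,b')\in\delta_{bb'}+v^{-1}\QQ[[v^{-1}]]$ for $b,b'\in\B$, and
$$
(E^{(r)}x,y)=v^{r(h+r)}(x,F^{(r)}y)\quad\hbox{for }x\in M_h .
$$
\end{itemize}
We say $L\subseteq M$ is {\em based} if it is the span of a subset of $\B$. The
norm argument below is Lusztig's (cf.\ [Lu], 14.2).

\begin{lem}\label{sl2}
If $L$ is based and $EL\subseteq L$, then $\sum_{r\ge0}F^{(r)}L$ is based.
\end{lem}

\pf We use induction on the rank of $M$, and may assume $L\ne0$. Let $h$ be the
top degree of $L$ and take $b\in\B\cap L_h$. Then $Eb=0$. By (a) and finiteness
of the rank, we have as usual $h\ge0$, $F^{(r)}b=0$ for $r>h$, and
$E^{(r)}F^{(r)}b=\qb hr b$. For $0\le r\le h$, (c) gives
$$
(F^{(r)}b,F^{(r)}b)=v^{-r(h-r)}\qb hr(b,b)\in1+v^{-1}\QQ[[v^{-1}]].
$$
Let $v^m$ be the highest power of $v$ in the coordinates of $F^{(r)}b$. The left
side has top term $v^{2m}$ times a sum of squares of integers, so $m=0$. By (b)
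the coordinates are then integers, and their squares add up to $1$. Thus
$F^{(r)}b\in\pm\B$.

It follows that $M'=\sum_rF^{(r)}L_h$ is based. It is stable under all the
operators, so $M/M'$ inherits (a) and (b). Over $\QQ((v^{-1}))$, identify $M/M'$
with the orthogonal complement of $M'$, which is also stable. The Gram matrix of
$M'$ is congruent to the identity modulo $v^{-1}$. Hence the orthogonal
projection to $M'$ of any $b'\in\B\setminus M'$ has coordinates in
$v^{-1}\QQ[[v^{-1}]]$, and $M/M'$ inherits (c).

Now $\sum_rF^{(r)}L$ contains $M'$, and its image in $M/M'$ is based by
induction.\qed

\section{Flags in a symplectic space}

We construct $\B^*$ in a fixed degree $m$. The geometry of this section takes
place over $\CC$, whatever $k$ may be.

Let $W=\CC^{2m}$ have a symplectic basis $w_{\pm1},\dots,w_{\pm m}$. Let $X$ be
the disjoint union of the varieties of flags
$$
0=W_0\subseteq W_1\subseteq\dots\subseteq W_N=W
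$$
of all types $\mu=(\dim W_i/W_{i-1})_i$. A map
$\phi:\{\pm1,\dots,\pm m\}\to\{1,\dots,N\}$ gives a coordinate flag and a
monomial,
$$
W^\phi_i=\langle w_j\mid\phi(j)\le i\rangle,\qquad
a_\phi=\prod_{j=1}^m a_{\phi(j)\,\phi(-j)} .
$$
Every complete flag is ${\bf Sp}(W)$-conjugate to a coordinate flag
(cf.\ [RS], \S10), hence so is every point of $X$. Coordinate flags with the same
monomial are conjugate by a signed permutation. Conversely, $a_\phi$ is determined
by the ranks of the form on the $W^\phi_i\times W^\phi_j$. Thus {\em the orbits in
$X$ correspond to the monomials of degree $m$.}

The stabilizers are connected. Indeed, that of a complete coordinate flag is the
product of the diagonal torus of ${\bf Sp}(W)$ and a unipotent group. The
stabilizer of a point of $X$ has a dense, hence connected, orbit on the variety of
complete refinements, with connected isotropy group.

Let $\B$ be the set of intersection complexes of the orbit closures, with
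$\QQ$-coefficients. They are self-dual, and they are all the simple equivariant
perverse sheaves on $X$. Let $M$ be the free $\ZZ[v,v^{-1}]$-module on $\B$. We
regard a direct sum of shifts of elements of $\B$ as an element of $M$, the shift
by one being $v$.

Fix $i\le n$ and grade $M$ by $h=\mu_{i+1}-\mu_i$. Consider the pairs
$(W_\bullet,W'_\bullet)$ that differ only at the $i$th step, with
$W'_i\subseteq W_i$ of codimension $r$. If $W_\bullet$ has type $\mu$, the two
projections $p,p'$ are Grassmann bundles of relative dimensions $r(\mu_i-r)$ and
$r\mu_{i+1}$. Define
$$
E_i^{(r)}=Rp'_*\,p^*[r(\mu_i-r)],\qquad
F_i^{(r)}=Rp_*\,p'^{*}[r\mu_{i+1}].
$$
By the decomposition theorem [BBD], these functors induce operators on $M$.

\begin{lem}\label{axioms}
For each $i$, conditions {\rm(a), (b), (c)} hold. For $j\ne i$, the operators
$E_j$ and $F_i^{(r)}$ commute.
\end{lem}

\pf The relations are those of [BLM], [GL]; we recall the reasons. The
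correspondence defining $E_iE_i^{(r)}$ is a $\PP^r$-bundle over that of
$E_i^{(r+1)}$, whence $E_iE_i^{(r)}=[r+1]E_i^{(r+1)}$. The same goes for $F_i$.
For $j\ne i$, the products $E_jF_i^{(r)}$ and $F_i^{(r)}E_j$ are given by the same
correspondence and shift.

The kernels on $X\times X$ of $E_iF_i$ and $F_iE_i$ are direct images of constant
sheaves on smooth projective varieties, shifted by $\mu_i+\mu_{i+1}-1$. They agree
off the diagonal. Over the diagonal the fibres are $\PP^{\mu_{i+1}-1}$ and
$\PP^{\mu_i-1}$. By the decomposition theorem, the kernels differ only by shifted
copies of the constant sheaf of the diagonal. Comparing stalks, these are counted
by $v^{\mu_i}[\mu_{i+1}]-v^{\mu_{i+1}}[\mu_i]=[h]$. This proves (a).

Condition (b) holds because the functors commute with Verdier duality
$\mathbb D$. For (c), put
$$
(K,K')=\sum_j\dim{\rm Hom}(\mathbb DK,K'[j])\,v^{-j}.
$$
This is symmetric and bilinear. It has the required values on $\B$, whose elements
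are simple, self-dual perverse sheaves. The last formula in (c) holds because the
right adjoint of $E_i^{(r)}$ is
$Rp_*\,p'^{!}[-r(\mu_i-r)]=F_i^{(r)}[r(h+r)]$.\qed

Taking the Euler characteristics of the stalks of a complex gives an invariant
function on $X$, that is, a function on the monomials of degree $m$. By
triangularity we get an isomorphism
$$
\chi:M/(v+1)M\longrightarrow{\rm Hom}(\ZZ[a_{ij}]_m,\ZZ).
$$
{\em We define $\B^*$, in degree $m$, as the image in $A_m$ of the basis dual to
$\chi(\B)$.} It consists of weight vectors, since the weight of $a_\phi$ is the
type of $W^\phi$.

Let $x_i(t)\in G$ be the transvection $e_{i+1}\mapsto e_{i+1}+te_i$, and let
$y_i(t)$ be $e_i\mapsto e_i+te_{i+1}$. Write their actions on $\ZZ[a_{ij}]$ as
$\sum t^rx_i^{(r)}$ and $\sum t^ry_i^{(r)}$.

\begin{lem}\label{euler}
Up to a sign on each weight space, $\chi$ takes $E_i^{(r)}$ and $F_i^{(r)}$ to the
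transposes of $x_i^{(r)}$ and $y_i^{(r)}$.
\end{lem}

\pf Up to the sign due to the shift, the value of $\chi(E_i^{(r)}K)$ at $W^\phi$
is the integral of $\chi(K)\circ p$ over $p'^{-1}(W^\phi)$, with respect to the
Euler characteristic. The diagonal torus of ${\bf Sp}(W)$ preserves this fibre and
this function, so only its fixed points contribute. They are the $W^\psi$, where
$\psi$ is obtained from $\phi$ by changing $r$ values from $i+1$ to $i$. The sum of
these $a_\psi$ is $x_i^{(r)}a_\phi$. The other case is the same.\qed

\noindent{\bf Proof of (\ref{basis}).}\quad Call a subspace $I\subseteq A_m$
{\em good} if it is the annihilator $L^\perp$ of $\chi(L)$, for some based
$L\subseteq M$ stable under all the $E_j$. Such an $L$ is stable under the
$E_j^{(r)}$ too. So a good subspace is $B$-stable and is spanned by a subset of
$\B^*$.

We claim that the largest $P_i$-stable subspace $I'$ of a good subspace
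$I=L^\perp$ is good. Since $B\,y_i(k)$ is dense in $P_i$, (\ref{euler}) gives
$$
I'=\{f\mid y_i^{(r)}f\in I\hbox{ for all }r\ge0\}
=\Big(\sum_rF_i^{(r)}L\Big)^\perp .
$$
The sum is based by (\ref{sl2}), and it is stable under all the $E_j$ by the
relations in (\ref{axioms}). This proves the claim.

Consider the closed subset of $X$ where $W_i\perp W_{N-i}$ for all $i$. It is stable
under shrinking a step of the flag. Hence the elements of $\B$ supported on it span
an $L$ stable under all the $E_j$. A flag $W^\phi$ lies outside this subset exactly
when $a_\phi$ has a factor $a_{ij}$ with $i+j\le N$. Therefore
$L^\perp=(I_{w_0})_m$ is good. For any closed $B$-stable set $\hat Y$, the ideal of
$P_i\hat Y$ is the largest $P_i$-stable subspace of the ideal of $\hat Y$. By
(\ref{weak}) and the claim, every $(I_z)_m$ is good.

Next, take the sum of the weight spaces of $A_m$ with weights $\mu\ge2w_0\lambda$.
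It is good, because $E_j$ lowers the type by $\alpha_j$. Apply the claim repeatedly,
for all $i$, until the subspace stops shrinking. We find that its largest
$G$-submodule is good. The weights of a $G$-module are permuted by $w_0$, so this
submodule is $A_{\le\lambda}\cap A_m$.\qed

\section{The standard affine cover}

We recall the local description of $\s$ (cf.\ [L], or [V], \S3). Let
$\Delta_i\in A$ be the leading principal minor of size $i$, with $\Delta_0=1$. For
$i\le n$ it is also a section of a line bundle on $\s$. The open set $\s^0$ where
these $n$ sections do not vanish is isomorphic to $U\times\af^n$, by the extension
of
$$
(u,d)\mapsto u\cdot q_d,\qquad q_d={\rm diag}(t_1,\dots,t_N),\quad
t_j=d_1\cdots d_{j-1}.
$$
Its translates cover $\s$. The complement of $\so$ is a union of $G$-stable divisors
$D_1,\dots,D_n$, and $D_i$ has equation $d_i=0$ in $\s^0$. Their intersection $\cl$
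is the only closed orbit. Its point $o=(1,0)$ has stabilizer $B^-$.

For a homogeneous ideal $I\subseteq A$, let $Y_I\subseteq\s$ be the scheme theoretic
closure of the subscheme of $\so$ defined by $I$.

\begin{lem}\label{regular}
Let $I,I'$ be ideals spanned by subsets of $\B^*$. Then local equations of
$D_1,\dots,D_n$ form a regular sequence on $Y_I$ at each point of $Y_I\cap\cl$.
Moreover $Y_{I+I'}=Y_I\cap Y_{I'}$ as schemes.
\end{lem}

\pf Since $A_{\le\lambda}A_{\le\mu}\subseteq A_{\le\lambda+\mu}$, we may form the
Rees algebra (compare [CM]) and its ideal,
$$
R=\bigoplus_{\lambda\in\ZZ^N}A_{\le\lambda}\,\tau^\lambda,\qquad
I_R=\bigoplus_{\lambda\in\ZZ^N}(I\cap A_{\le\lambda})\,\tau^\lambda .
$$
Put $\sigma_i=\tau^{\alpha_i}\in R$. For $b\in\B^*$, the condition
$b\in A_{\le\lambda}$ fixes $\lambda_1+\dots+\lambda_N$ and imposes a lower bound on
each $\lambda_1+\dots+\lambda_i$. It thus reads $\lambda\ge\lambda(b)$ for a unique
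$\lambda(b)$. By (\ref{basis}), the $b\,\tau^{\lambda(b)}$ form a basis of $R$ over
$k[\sigma_1,\dots,\sigma_n]$, and those with $b\in I$ form a basis of $I_R$. Hence
\begin{equation}\label{free}
R/I_R\hbox{ is free over }k[\sigma_1,\dots,\sigma_n],\qquad
(I+I')_R=I_R+I'_R .
\end{equation}

All minors of size $i$ lie in $A_{\le\omega_i}$. Invert the elements
$\delta_i=\Delta_i\tau^{\omega_i}$, $1\le i\le N$. The result is
$\Gamma[\delta_1^{\pm1},\dots,\delta_N^{\pm1}]$, where
$$
\Gamma=\{f/\Delta^\lambda\mid \lambda\in\ZZ^N,\ f\in A_{\le\lambda}\},\qquad
\Delta^\lambda=\prod_{i=1}^N\Delta_i^{\lambda_i-\lambda_{i+1}},
\quad\lambda_{N+1}=0.
$$
We check that $\Gamma=k[\s^0]$. For $f\in A_{\le\lambda}$, the function
$f(u\cdot q_d)=(u^{-1}f)(q_d)$ is a combination, with coefficients in $k[U]$, of
monomials $t^\mu$ with $\mu\le\lambda$. We have
$\Delta^\lambda(u\cdot q_d)=t^\lambda$, and $t^{\mu-\lambda}$ is a monomial in $d$.
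So $\Gamma\subseteq k[\s^0]$. Conversely, the entries of the $i$th row of $u^{-1}$
are minors of size $i$ divided by $\Delta_i$, and, with $\delta_0=1$,
$$
d_i=\Delta_{i-1}\Delta_{i+1}/\Delta_i^2
=\sigma_i\,\delta_{i-1}\delta_{i+1}\delta_i^{-2}\in\Gamma .
$$

Let $J\subseteq\Gamma$ be the part of degree zero of the localization of $I_R$. By
(\ref{free}), the ring $(\Gamma/J)[\delta^{\pm1}]$ is flat over $k[\sigma]$. In it,
$d_i$ is a unit times $\sigma_i$. So each $d_i$ is a nonzero divisor on $\Gamma/J$,
and remains so modulo any of the others. As $J$ and $I$ define the same subscheme of
$\s^0\cap\so$, it follows that $J$ is the ideal of $Y_I\cap\s^0$. Together with
(\ref{free}), this gives both assertions over $\s^0$.

The $A_{\le\lambda}$ are $G$-stable, so the same argument applies to $gI$, $gI'$ and
the basis $g\B^*$, for any $g\in G$. This covers all of $\s$.\qed

\section{Proof of Theorem 1}

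Let $Z$ be a tangency scheme, and let $I$ be the ideal attached to it in
\S\ref{tang}. By (\ref{basis}), $I$ is spanned by a subset of $\B^*$. Put
$$
\cZ=G\times^BY_I\subseteq\s\times\ff .
$$
Its fibre over $gq_0$ is $gZ$. We must show that $\cZ\to\s$ is flat.

Local sections of $G\to\ff$ identify $\cZ$, locally over $\ff$, with the product of
$Y_I$ and an open subset of $\ff$. They preserve the pullbacks of the $D_i$. By
(\ref{regular}), $d_1,\dots,d_n$ is therefore a regular sequence at every point of
$\cZ$ above $o$.

Let $\cZ'$ be the restriction of $\cZ$ to $\{1\}\times\af^n$. By equivariance,
$\cZ_{|\s^0}\cong U\times\cZ'$ over $U\times\af^n$. The local criterion shows that
$\cZ'\to\af^n$ is flat at the points above $0$, so $\cZ\to\s$ is flat at the points
above $o$. The image in $\s$ of the non-flat locus is closed and $G$-stable, and it
misses the only closed orbit. Hence it is empty.\qed

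\section{Proof of Theorem 2}

From now on $Z=Z_z$, $Y=Y_{I_z}$ and $\varphi=\varphi_Z$. Let $Z_o\subseteq\ff$ be
the fibre of $\cZ$ over $o$. Let $\partial_s$ be the vector field generated by
$x_s(t)$.

\begin{lem}\label{moves}
If $z$ does not preserve $\{1,\dots,s\}$, then $\partial_s$ does not preserve the
ideal sheaf of $Z_o$.
\end{lem}

\pf Let $c\ge1$ be the number of $j\le s$ with $z(j)>s$, and put $r=s-c$. Note that
$s+c\le N$. Set
$$
\begin{array}{ll}
K_0=\{1,\dots,r,\,s\},& L=\{r+1,\dots,s-1\},\\
K_1=\{1,\dots,r,\,s+1\},\qquad& L'=\{s+2,\dots,s+c\}.
\end{array}
$$
Write $p_{KL}$ for the Pl\"ucker coordinate of $V_s$ whose indices are those of $K$
followed by those of $L$.

We first find an equation of $Z_o$. If all $d_i\ne0$, the form $q_d$ has rank
$\le r$ on $V_s$ for each flag in the fibre of $\cZ'$. So $\bigwedge^{r+1}q_d$
vanishes on $\bigwedge^{r+1}V_s$. This space contains the contractions
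$\sum_Kp_{KL}e_K$ and $\sum_Kp_{KL'}e_K$ of the Pl\"ucker vector, whence
$$
\sum_K t_K\,p_{KL}\,p_{KL'}=0,\qquad t_K=\prod_{j\in K}t_j .
$$
Only the $(r+1)$-subsets $K$ disjoint from $L\cup L'$ occur, and $K_0$ is termwise
the smallest. For the others, $t_K/t_{K_0}$ is a nonconstant monomial in $d$. As
$\cZ'$ is flat, we may divide by $t_{K_0}$ and put $d=0$. Thus
$f=p_{K_0L}\,p_{K_0L'}$ vanishes on $Z_o$. Up to sign,
$$
\partial_sf=p_{K_1L}\,p_{K_0L'}+p_{K_0L}\,p_{K_1L'} .
$$

Next we find a subscheme of $Z_o$ on which $\partial_sf\ne0$. Choose a permutation
$\pi$ such that $\pi(j)>\pi(z(j))$ whenever $j<z(j)$, and such that:
\begin{itemize}
\item the $r$ indices $j$ with $j,z(j)\le s$ go to $\{1,\dots,r\}$;
\item the $c$ pairs $\{j,z(j)\}$ with $j\le s<z(j)$ go to the pairs $\{s,s+1\}$ and
$\{r+l,\,s+1+l\}$, $1\le l<c$.
\end{itemize}
Put $v_j=e_{\pi(j)}+\xi_je_{\pi(z(j))}$ if $j<z(j)$, and $v_j=e_{\pi(j)}$ otherwise.
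These vectors define a flag for all values of the $\xi_j$. The equations
$$
\xi_j^2=-t_{\pi(j)}/t_{\pi(z(j))}\qquad(j<z(j))
$$
define a scheme that is finite and flat over $\af^n$, and \'etale where all
$d_i\ne0$. There each $v_j$ with $j<z(j)$ is isotropic for $q_d$. Adding a multiple
of $v_j$ to $v_{z(j)}$ makes the latter isotropic too, so the flag lies in the orbit
of $z$. The whole scheme therefore maps to $\cZ'$, and its fibre
${\rm Spec}\,k[\xi]/\langle\xi_j^2\rangle$ over $0$ maps to $Z_o$.

Rename the $c$ parameters of the pairs above as $\eta_0,\dots,\eta_{c-1}$. On this
fibre, $V_s$ is spanned by
$$
e_1,\dots,e_r,\qquad e_{s+1}+\eta_0e_s,\qquad
e_{s+1+l}+\eta_le_{r+l}\quad(1\le l<c).
$$
We get $p_{K_0L}=\eta_0p_{K_1L}$ and $p_{K_0L'}=\eta_0p_{K_1L'}$, while
$p_{K_1L}=\pm\eta_1\cdots\eta_{c-1}$ and $p_{K_1L'}=\pm1$. Hence
$\partial_sf=\pm2\eta_0\cdots\eta_{c-1}\ne0$.\qed

\begin{lem}\label{stays}
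If $z$ preserves $\{1,\dots,s\}$, then $P_s^-$ stabilizes $Z_o$.
\end{lem}

\pf The inverse image of $Z_o$ under $g\mapsto g^{-1}V^0_\bullet$ is also that of
$Y\cap\cl$ under $g\mapsto go$. So we must show that the scheme $Y\cap\cl$ is a
pullback under $\rho:\cl=G/B^-\to G/P_s^-$.

The ideal $\langle\Delta_s\rangle$ is $I_{z'}$ for the transposition $z'=(s\;\,s+1)$.
The divisor of $\Delta_s$ on $\s$ contains no $D_i$, so it equals $Y_{I_{z'}}$. It
does not contain the integral scheme $Y$, by the hypothesis on $z$. Apply
(\ref{regular}) to $I_z+I_{z'}$. We find that local equations of
$\Delta_s,D_1,\dots,D_n$ form a regular sequence on $Y$ at their common zeros.
Permuting it, we see that $\Delta_s$ is a nonzero divisor on $Y\cap\cl$. Thus
$Y\cap\cl$ is the scheme theoretic closure of $Y\cap\Omega$, where
$\Omega=\cl\cap\{\Delta_s\ne0\}$.

Write $z=z_1\times z_2$. A nondegenerate form with $\Delta_s\ne0$ induces forms $q_1$
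on $V_s^0$ and $q_2$ on $V/V^0_s\cong(V^0_s)^\perp$. The standard flag has type $z$
if and only if the induced flags have types $z_1$ and $z_2$. Let $Y_1\subseteq\s_1$
and $Y_2\subseteq\s_2$ be the corresponding closures in the two smaller spaces of
complete quadrics. Let $U'$ be the unipotent radical of the stabilizer of $V_s^0$.
For $g=(g_1,g_2)\in{\bf GL}_s\times{\bf GL}_{N-s}$, the coordinates $(u,d)$ give
$$
g\s^0=U'\times g_1\s_1^0\times g_2\s_2^0\times\af^1,
$$
the last coordinate being $d_s$. The two middle projections extend $q\mapsto q_1,q_2$.
Taking closures, we see that $Y\cap g\s^0$ is the scheme theoretic inverse image of
$Y_1\times Y_2$. These charts cover $\Omega$.

A point of $\cl$ is a flag of kernels $K^1\supset\dots\supset K^n$, with $K^j$ of
codimension $j$ in $V$, and $\rho$ forgets $K^s$. On $\Omega$ the two projections are
$$
K^\bullet\mapsto(K^j\cap V_s^0)_{j<s},\qquad
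K^\bullet\mapsto\big((K^j+V^0_s)/V_s^0\big)_{j>s}.
$$
Both factor through $\rho$. So $Y\cap\Omega=\Omega\cap\rho^{-1}(Y')$ for a closed
subscheme $Y'$ of $\rho(\Omega)$. Since $\rho$ is a $\PP^1$-bundle, the closure of
this scheme is $\rho^{-1}(\overline{Y'})$.\qed

We can now conclude. If $z$ preserves $\{1,\dots,s\}$, then $\varphi$ contracts the
curve $P_s^-\cdot o$, by (\ref{stays}).

Suppose $z$ preserves no such set. The kernel of $d\varphi_o$ is a $B^-$-submodule of
$T_o\s={\rm Lie}\,U\oplus k^n$. If it is nonzero, it contains a $B^-$-stable line. The
weights of $T_o\s$ are the positive roots and the $2\alpha_i$, each with multiplicity
one. The line of a nonsimple root is not stable in ${\rm Lie}\,G/{\rm Lie}\,B^-$. The
line of weight $2\alpha_i$ is spanned by $\partial/\partial d_i$. It is not stable
either: in coordinates $X_j$ on $V$,
$$
X_i^2+d_i(X_{i+1}+X_i)^2\equiv
(1+d_i)\big((X_i+d_iX_{i+1})^2+d_iX_{i+1}^2\big)\pmod{d_i^2},
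$$
so $y_i(-1)$ adds to $\partial/\partial d_i$ a nonzero vector of weight $\alpha_i$.
Finally, the lines of weight $\alpha_s$ are not in the kernel, by (\ref{moves}).

So $\varphi$ is unramified at $o$. By equivariance it is unramified everywhere, hence
finite. The fibre through $o$ is finite and $B^-$-stable. As $o$ is the only fixed
point of $B^-$, this fibre is the reduced point $o$. By Nakayama's lemma,
${\cal O}_{\h(\ff)}\to\varphi_*{\cal O}_\s$ is onto at $\varphi(o)$. The inverse image
of the support of its cokernel is closed, is $G$-stable and misses $o$, so it is
empty.\qed

\section{Final remarks}

\begin{exx}\em
(i) Theorem 1 also holds for invariant closed subsets of partial flag varieties. One
pulls them back to $\ff$; closures commute with flat pullback, and flatness descends.
For instance, the lines on a quadric surface correspond to $z=(1\,3)(2\,4)$. By
Theorem 2, they imbed the complete quadric surfaces in the Hilbert scheme of the
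Grassmannian of lines.

(ii) The basis $\B^*$ is defined over $\ZZ$, and the subsets in (\ref{basis}) do not
depend on $k$. The proof of Theorem 1 uses the hypothesis on the characteristic only
for the dictionary of \S\ref{tang}. In characteristic $2$, take $\s$ to be the space
of complete symmetric bilinear forms, and take (\ref{weak}) as the definition of
$\hat Y_z$. The same proof then shows that the families $G\times^BY_I$ are flat
over~$\s$.
\end{exx}

We end with the example announced in the introduction. Let $k=\CC$, and let
$H\subset{\bf PGL}_{16}$ be the stabilizer of an unordered pair $\{V^+,V^-\}$ of
complementary subspaces of dimension $8$. It is the fixed group of an involution. Let
${\bf X}$ be the wonderful compactification [DP] of ${\bf PGL}_{16}/H$. Let $Z$ be the
set of $4$-dimensional subspaces $\Lambda^+\oplus\Lambda^-$ with
$\Lambda^\pm\subset V^\pm$ and $\{\dim\Lambda^+,\dim\Lambda^-\}=\{1,3\}$. It is a
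closed $H$-orbit in the Grassmannian ${\bf Gr}$, and its inverse image in the flag
variety is an $H$-orbit closure.

\begin{prop}\label{counter}
The map $gH\mapsto gZ$ does not extend to a morphism ${\bf X}\to\h({\bf Gr})$.
\end{prop}

\pf Take coordinates $x_j,y_j$ ($1\le j\le8$) with $V^\pm=\{y_j=\pm x_j\}$. For
integers $c_1>\dots>c_8>0$, consider the pairs $\{y_j=\pm t^{c_j}x_j\}$. The
inequalities describe an open chamber of the restricted root system, of type $C_8$.
So all these curves tend to the same point of the closed orbit of ${\bf X}$ as
$t\to0$ (cf.\ [DP]). It suffices to show that
$$
c=(10,9,8,7,\,5,3,2,1)\quad\hbox{and}\quad c'=(10,9,8,7,\,5,4,3,1)
$$
give different flat limits of $Z$.

We work in the chart of $4\times16$ matrices whose columns $x_1,\dots,x_4$ form the
identity. It meets both components of $Z$. Give weight $c_j$ to the entries of the
column $y_j$, and weight $0$ to those of $x_j$. The ideal of the limit is spanned by
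the parts of top weight of the equations of $Z$.

For $S\subseteq\{5,6,7,8\}$, let $p_S$ be the minor whose columns, for
$j=5,\dots,8$, are $y_j$ if $j\in S$ and $x_j$ otherwise. The Pl\"ucker vectors of $Z$
span
$$
\textstyle(\bigwedge^3V^+\otimes V^-)\oplus(V^+\otimes\bigwedge^3V^-).
$$
This space has a basis of wedge products of the vectors $u_j^\pm$, whose only nonzero
coordinates are $x_j=1$, $y_j=\pm1$. The $p_S$ vanish on all of these products except
the $u_5^{\epsilon_5}\wedge\dots\wedge u_8^{\epsilon_8}$ with $\prod\epsilon_j=-1$,
where $p_S=\prod_{j\in S}\epsilon_j$. So the linear relations among the $p_S$ on $Z$
are spanned by the $p_S+p_{\bar S}$, where $\bar S$ is the complement of $S$.

In particular $p_{58}+p_{67}$ vanishes on $Z$. For $c$ its terms have weights $6$ and
$5$, so $p_{58}$ is in the ideal of the first limit.

For $c'$ the weights are $6$ and $7$. Suppose $p_{58}$ were the top part of an
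equation $f$ of $Z$. Then $f$ cannot involve $y_1,\dots,y_4$, whose weights exceed
$6$. Let ${\bf SL}_4$ act in the same way on $x_1,\dots,x_4$ and on $y_1,\dots,y_4$,
and let a torus scale each pair $(x_j,y_j)$, $j\ge5$. These groups preserve $Z$ and
the chart. They act on the columns with $j\ge5$ by row operations and scalings, which
preserve weights. Projecting onto the isotypic component of $p_{58}$, we may assume
that $f$ is ${\bf SL}_4$-invariant and linear in each of these four pairs of columns.
By the first fundamental theorem of invariant theory, $f$ is a linear combination of
the $p_S$. But then $p_{67}$ has the same coefficient in $f$ as $p_{58}$, and it has
larger weight. This is a contradiction.\qed

The orbit in (\ref{counter}) has two connected components. We do not know whether such
an example exists with $Z$ irreducible.

\vskip15pt
\centerline{\bf REFERENCES}
\begin{itemize}\itemsep0pt
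\item[] {[BS]} H. Bao \& J. Song, {\it Dual canonical bases and embeddings of
symmetric spaces}, preprint (2025).

\item[] {[BBD]} A. Beilinson, J. Bernstein \& P. Deligne, {\it Faisceaux pervers},
Ast\'erisque {\bf100} (1982).

\item[] {[BLM]} A. Beilinson, G. Lusztig \& R. MacPherson, {\it A geometric setting
for the quantum deformation of $GL_n$}, Duke Math. J. {\bf61}, 655--677 (1990).

\item[] {[B1]} M. Brion, {\it On orbit closures of spherical subgroups in flag
varieties}, Comment. Math. Helv. {\bf76}, 263--299 (2001).

\item[] {[B2]} M. Brion, {\it Group completions via Hilbert schemes}, J. Algebraic
Geom. {\bf12}, 605--626 (2003).

\item[] {[CM]} R. Chiriv\`\i\ \& A. Maffei, {\it The ring of sections of a complete
symmetric variety}, J. Algebra {\bf261}, 310--326 (2003).

\item[] {[DP]} C. De Concini \& C. Procesi, {\it Complete symmetric varieties}, in
Invariant theory, Lect. Notes in Math. 996, 1--44 (1983).

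\item[] {[GL]} I. Grojnowski \& G. Lusztig, {\it On bases of irreducible
representations of quantum $GL_n$}, Contemp. Math. {\bf139}, 167--174 (1992).

\item[] {[Ka]} M. Kashiwara, {\it The crystal base and Littelmann's refined Demazure
character formula}, Duke Math. J. {\bf71}, 839--858 (1993).

\item[] {[L]} D. Laksov, {\it Completed quadrics and linear maps}, Proc. Symp. Pure
Math. {\bf46-2}, 371--387 (1987).

\item[] {[Lu]} G. Lusztig, {\it Introduction to Quantum Groups}, Birkh\"auser (1993).

\item[] {[LV]} G. Lusztig \& D. Vogan, {\it Singularities of closures of $K$-orbits on
flag manifolds}, Invent. Math. {\bf71}, 365--379 (1983).

\item[] {[MMY]} E. Marberg, A. H. Morales \& T. Yu, {\it Bumpless pipe dreams for
involutions and shifted plane partitions}, arXiv:2611.19371 (2026).

\item[] {[RS]} R. W. Richardson \& T. A. Springer, {\it The Bruhat order on symmetric
varieties}, Geom. Dedicata {\bf35}, 389--436 (1990).

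\item[] {[T]} M. Thaddeus, {\it Complete collineations revisited}, Math. Ann.
{\bf315}, 469--495 (1999).

\item[] {[V]} I. Vainsencher, {\it Flatness of families induced by hypersurfaces on
flag varieties}, arXiv:alg-geom/9602002 (1996).
\end{itemize}

\end{document}
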